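\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Shotgun Assembly of Erd\H{o}s--R\'enyi Random Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaudio and Mossel found ranges of $\alpha$ in which the random graph $G(n,n^{-\alpha})$ can, and cannot, be reassembled from its $1$-neighborhoods or its $2$-neighborhoods. We give a short, self-contained proof of all four parts of their result. For $r\in\{1,2\}$, we show that with high probability the $r$-neighborhoods determine the graph exactly, and in polynomial time, if $0<\alpha<\frac r3$, and do not determine it even up to isomorphism if $1-\frac1{2r}<\alpha<1$. Both positive statements follow from one lemma about a bounded number of vertex degrees. Both negative statements follow from one count.
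\end{abstract}

\section{Introduction}
In graph shotgun assembly, we are handed the ball of radius $r$ around each vertex of an unknown graph and asked to put the graph back together. Mossel and Ross \cite{MR} posed the problem for random models, by analogy with the assembly of DNA from short reads.

The precise setting is as follows. Let $G$ be a graph on $[n]=\{1,\dots,n\}$. Write $\Gamma(v)$ for the set of neighbors of $v$, and $B_r(v)$ for the set of vertices within distance $r$ of $v$. The \emph{$r$-neighborhood} $\Nb_r(v)$ is the subgraph induced by $B_r(v)$, rooted at $v$. Only the root carries its label. Thus two graphs on $[n]$ \emph{have the same $r$-neighborhoods} if, for every $v$, their neighborhoods of $v$ are isomorphic as rooted graphs. We call $G$ \emph{reconstructable} if every graph with the same $r$-neighborhoods is isomorphic to $G$, and \emph{exactly reconstructable} if every such graph equals $G$.

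For the Erd\H{o}s--R\'enyi graph $G(n,p)$, Mossel and Ross showed that radius $3$ is enough once $np/\log^2 n\to\infty$. Gaudio and Mossel \cite{GM} took up radii $1$ and $2$, with $p=n^{-\alpha}$. At radius $1$, they proved exact reconstructability for $0<\alpha<\frac13$ and non-reconstructability for $\frac12<\alpha<1$. At radius $2$, they proved exact reconstructability for $\alpha\in(0,\frac12)\cup(\frac12,\frac35)$, with an efficient algorithm when $\alpha<\frac12$, and non-reconstructability for $\frac34<\alpha<1$. The purpose of this paper is to give a simpler proof of these statements.

\subsection{Main Results}
Throughout, $\alpha\in(0,1)$ is fixed, $p=n^{-\alpha}$, and $G$ is drawn from $G(n,p)$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. We begin with radius $1$ (Section~\ref{sec:one}).

\begin{theorem}\label{thm:1yes}
If $0<\alpha<\frac13$, then with high probability $G$ is exactly reconstructable from its $1$-neighborhoods, in polynomial time.
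\end{theorem}

As in \cite{YSG,GM}, we match the two ends of each edge by a feature that is visible from both. A \emph{fingerprint} is an isomorphism-invariant rule that assigns to each edge $uv$ of a graph an object $F_{uv}=F_{vu}$, computable from $\Nb_r(u)$ and the position of $v$ in it.

\begin{lemma}[Fingerprint Lemma]\label{lem:fingerprint}
If distinct edges of a graph have distinct fingerprints, then the graph is exactly reconstructable from its $r$-neighborhoods. Reconstruction takes polynomial time if fingerprints can be computed and compared in polynomial time.
\end{lemma}

Our fingerprints are built from multisets of degrees. To show that two of them differ, we reveal the whole graph except for some edges at a \emph{bounded} number of vertices, in such a way that one multiset is known completely and only $2k$ entries of the other are unknown. For the multisets to agree, each of these entries must hit one of $2k$ known values. Among the entries we find $k$ independent ones, each spread over a range of polynomial length, so a large constant $k$ beats the union bound over pairs of edges.

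\begin{theorem}\label{thm:1no}
If $\frac12<\alpha<1$, then with high probability $G$ is not reconstructable from its $1$-neighborhoods.
\end{theorem}

Here the neighborhoods are close to trees, and all of them together can be written down in $O(n^2p)$ bits. The graph needs order $n^2p\log n$ bits. The same two arguments apply at radius $2$ (Section~\ref{sec:two}).

\begin{theorem}\label{thm:2yes}
If $0<\alpha<\frac23$, then with high probability $G$ is exactly reconstructable from its $2$-neighborhoods, in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:2no}
If $\frac34<\alpha<1$, then with high probability $G$ is not reconstructable from its $2$-neighborhoods.
\end{theorem}

Theorems \ref{thm:1yes}--\ref{thm:2no} contain the four theorems of \cite{GM}. The proof of Theorem~\ref{thm:2yes} needs no case distinction at $\alpha=\frac12$, and it covers that value and the interval $[\frac35,\frac23)$ at no extra cost.

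\subsection{Related work}
Stronger results are now known by longer arguments, and what is new here is the proof. Huang and Tikhomirov \cite{HT} located the transition for radius $1$ at $p=n^{-1/2}$, up to polylogarithmic factors. They also observed that canonical labeling makes the procedure of \cite{GM} efficient for $\alpha<\frac13$. Johnston, Kronenberg, Roberts and Scott \cite{JKRS} gave a polynomial-time algorithm at radius $2$ for $p\ge n^{-2/3-\delta}$, where $\delta>0$ is a constant, and widened both negative ranges by switching pairs of edges. Chen \cite{Chen} then located the transition for radius $2$ at $p=n^{-3/4}$, again up to polylogarithmic factors.

Several of our ingredients are borrowed. Edge fingerprints come from \cite{YSG,GM}. Multisets of degrees were used to distinguish vertices in \cite{CP,MR,SFB}. At radius $2$ our closest predecessor is \cite{JKRS}, to which we owe the idea of counting edges from the neighbors of one endpoint into the second neighborhood of the other. Pairing up vertices to produce fair coins is a standard device in anticoncentration; see \cite{KST} for a related use. The simplification comes from leaving only boundedly many degrees random (Lemma~\ref{lem:degrees}). This replaces the subgraph embedding estimates, the diameter theorem and the canonical labeling theorem used in \cite{GM}, as well as the Poisson approximation used in \cite{JKRS}.

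For the negative results we keep the counting strategy of \cite{GM}, which was refined in \cite{HT}, including its description of a neighborhood as a tree with extra edges. We bound only the total number of extra edges, by its expectation, and we count the trees up to isomorphism. Then one count handles both radii, with a factor of $\log n$ to spare in the exponent (Lemma~\ref{lem:count}).

\subsection{Preliminaries}
We use two standard facts about binomial variables. The first is the Chernoff bound \cite[Theorems 4.4 and 4.5]{MU}: if $X$ is binomial with mean $\mu$, then
\begin{equation}\label{eq:chernoff}
\mathbb P(X\le\mu/2)\le e^{-\mu/8}\qquad\text{and}\qquad \mathbb P(X\ge2\mu)\le e^{-\mu/3}.
\end{equation}
In particular, if $\mu$ is at least a fixed positive power of $n$, then $X$ is within a factor $2$ of $\mu$ with probability $1-o(n^{-4})$. The second is the bound on the central binomial coefficient:
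\begin{equation}\label{eq:atom}
\max_j\,\mathbb P\big(\Bin(t,\tfrac12)=j\big)\le t^{-1/2}\qquad(t\ge1).
\end{equation}

The next lemma is the source of both positive results.

\begin{lemma}[Degree Lemma]\label{lem:degrees}
Let $H$ be a random graph on a fixed vertex set, and let $W$ and $Z$ be fixed disjoint sets of vertices with $|W|=2k$. Suppose that the pairs between $W$ and $Z$ are edges independently with probability $p\le\frac12$, and that all other pairs are deterministic. Then for every fixed vertex set $P\supseteq W$ and every fixed multiset $M$,
\[
\mathbb P\big(\{\deg_H(w):w\in P\}=M\text{ as multisets}\big)\le C_k\,(p|Z|)^{-k/2},
\]
where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Write $W=\{a_1,b_1,\dots,a_k,b_k\}$ and $m=p|Z|$. For each $i$ and each $z\in Z$, reveal \emph{how many} of $a_i,b_i$ are adjacent to $z$. This determines the degree of every vertex outside $W$. Let $t_i$ be the number of $z\in Z$ for which the answer is one. It is binomial with mean $2p(1-p)|Z|\ge m$, so by \eqref{eq:chernoff} all $t_i$ exceed $m/2$, except with probability at most $ke^{-m/8}$.

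Each of these $t_i$ vertices is joined to $a_i$ or to $b_i$ according to an independent fair coin. Hence $\deg_H(a_1),\dots,\deg_H(a_k)$ are conditionally independent, and $\deg_H(a_i)$ is a known constant plus a $\Bin(t_i,\frac12)$ variable. On the event in the lemma, the degrees of the vertices in $W$ are what remains of $M$ after deleting the known degrees of the vertices in $P\setminus W$. So each $\deg_H(a_i)$ must take one of at most $2k$ known values. By \eqref{eq:atom}, the event has probability at most
\[
ke^{-m/8}+\Big(2k\sqrt{2/m}\Big)^k\le C_k\,m^{-k/2}.\qedhere
\]
\end{proof}

For the negative results, call an edge of $\Nb_r(v)$ \emph{extra} if it lies outside a chosen breadth-first spanning tree $T_v$ rooted at $v$. Let $s_r(G)$ be the number of extra edges of $\Nb_r(v)$, summed over all $v$. This number does not depend on the choice of trees.

\begin{lemma}[Counting Lemma]\label{lem:count}
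Let $r\in\{1,2\}$ and $d=np$. If $\mathbb E[s_r(G)]=o(nd/\log n)$, then with high probability $G$ is not reconstructable from its $r$-neighborhoods.
\end{lemma}

\begin{proof}
Call a graph on $[n]$ \emph{typical} if all its degrees lie in $[d/3,2d]$ and $s_r\le nd/\log n$. By \eqref{eq:chernoff} and Markov's inequality, $G$ is typical with high probability.

We count the collections $(\Nb_r(v))_{v\in[n]}$ that arise from typical graphs. Put $D=\lfloor 2d\rfloor$. The tree $T_v$ has depth at most $2$, so its shape is determined by listing, without order, how many children each child of the root has. This is a multiset of at most $D$ numbers from $\{0,\dots,D-1\}$, which leaves at most $\binom{2D}{D}\le4^D$ shapes. Number the vertices of each shape that occurs by elements of $[n]$, once and for all. An extra edge of $\Nb_r(v)$ is then recorded by a triple $(v,i,j)\in[n]^3$. The shapes and the triples determine the collection, so the number of collections is at most
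\[
4^{Dn}\,(n^3+1)^{nd/\log n}=e^{O(nd)}.
\]

Reconstructable graphs with the same collection are isomorphic, so each collection accounts for at most $n!$ of them. Since $d=n^{1-\alpha}$, we have $n!=e^{O(nd)}$. A typical graph has at least $nd/6$ edges, so $G$ equals it with probability at most $p^{nd/6}$. Therefore
\[
\mathbb P(G\text{ is typical and reconstructable})\le \exp\Big(O(nd)-\frac{\alpha}{6}\,nd\log n\Big)=o(1).\qedhere
\]
\end{proof}

\section{Reconstruction from $1$-neighborhoods}\label{sec:one}

\begin{proof}[Proof of Lemma~\ref{lem:fingerprint}]
From $\Nb_r(u)$, compute the set $L(u)$ of fingerprints of the edges at $u$. Since a fingerprint belongs to only one edge, distinct vertices $u,v$ are adjacent exactly when $L(u)\cap L(v)\ne\emptyset$. This is the algorithm. Any graph with the same $r$-neighborhoods has the same sets $L(u)$, so each of its edges is an edge of the given graph. It also has the same degrees, so the two graphs are equal.
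\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1yes}]
For an edge $uv$, let $F_{uv}$ be the multiset of degrees of the graph induced by $\Gamma(u)\cap\Gamma(v)$. This is a fingerprint, and it can be computed and compared in polynomial time. Fix distinct pairs $\{u,v\}$ and $\{x,y\}$, and condition on both being edges. By Lemma~\ref{lem:fingerprint} and a union bound, it is enough to show that $F_{uv}=F_{xy}$ with probability $o(n^{-4})$. Put $c=1-3\alpha>0$ and fix an integer $k>8/c$.

Reveal all pairs that meet $S=\{u,v,x,y\}$. Consider the vertices outside $S$ whose neighbors in $S$ are exactly $u$ and $v$. Their number is binomial with mean $(1-o(1))np^2$, so it is $\Omega(np^2)$ with probability $1-o(n^{-4})$. Assume this. Let $W$ consist of the first $2k$ of these vertices and $Z$ of the rest, so that $p|Z|=\Omega(np^3)=\Omega(n^c)$.

Now reveal all remaining pairs except those between $W$ and $Z$. At least one of $x,y$ is outside $\{u,v\}$, so no vertex of $W$ is a common neighbor of $x$ and $y$. Hence $F_{xy}$ is known. Apply Lemma~\ref{lem:degrees} with $P=\Gamma(u)\cap\Gamma(v)$, with $H$ the graph induced by $P$, and with $M=F_{xy}$. It shows that $F_{uv}=F_{xy}$ with conditional probability $O(n^{-ck/2})=o(n^{-4})$.
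\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1no}]
The extra edges of $\Nb_1(v)$ correspond to the triangles through $v$, so $\mathbb E[s_1(G)]=3\binom n3p^3\le d^3$. Since $\alpha>\frac12$, we have $d^2=n^{2-2\alpha}=o(n/\log n)$, and Lemma~\ref{lem:count} applies.
\end{proof}

\section{Reconstruction from $2$-neighborhoods}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:2yes}]
For adjacent $u$ and $v$, define the multiset
\[
M_{u,v}=\big\{\,|\Gamma(w)\cap B_2(u)| : w\in\Gamma(v)\,\big\}.
\]
It lists the degrees in $\Nb_2(u)$ of the neighbors of $v$, so it is visible from $u$. It is also visible from $v$. Indeed, $\Nb_2(v)$ contains every edge that meets $B_1(v)$, and since it contains $B_1(u)$, it shows which of its vertices lie in $B_2(u)$. Thus the unordered pair $F_{uv}=\{M_{u,v},M_{v,u}\}$ is a fingerprint, and it can be computed and compared in polynomial time.

If two distinct edges have the same fingerprint, we can name them $uv$ and $xy$ so that $v\notin\{x,y\}$ and $M_{u,v}=M_{x,y}$. So fix such $u,v,x,y$, and condition on $uv$ and $xy$ being edges. By Lemma~\ref{lem:fingerprint} and a union bound, it is enough to show that $M_{u,v}=M_{x,y}$ with probability $o(n^{-4})$. Put $c=\min\{1-\alpha,\,2-3\alpha\}>0$ and fix an integer $k>8/c$.

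Reveal all pairs that meet $S=\{u,v,x,y\}$. By \eqref{eq:chernoff}, with probability $1-o(n^{-4})$, the vertices outside $S$ include
\begin{itemize}
\item at least $2k$ whose only neighbor in $S$ is $v$, the first $2k$ of which we call $W$;
\item $\Omega(np)$ that are adjacent to $u$;
\item $\Omega(n)$ that have no neighbor in $S$.
\end{itemize}
Assume this. Next reveal all pairs that meet $\Gamma(u)$, and let $Z$ be the set of vertices of the third kind that lie in $B_2(u)$. Each vertex of the third kind belongs to $Z$ independently, with probability
\[
1-(1-p)^{|\Gamma(u)\setminus S|}\ \ge\ 1-e^{-\Omega(np^2)}\ =\ \Omega\big(\min\{1,np^2\}\big).
\]
By \eqref{eq:chernoff} again, with probability $1-o(n^{-4})$ we have $p|Z|=\Omega(\min\{np,\,n^2p^3\})=\Omega(n^c)$. Assume this too.

The sets $W$ and $Z$ are disjoint, and both avoid $S\cup B_1(u)\cup B_1(x)\cup B_1(y)$; for $W$ this uses $v\notin\{u,x,y\}$. In particular, no pair between $W$ and $Z$ has been revealed. Reveal all other pairs. The multiset $M_{x,y}$ depends only on pairs that meet $B_1(x)\cup B_1(y)$, so it is known. The vertex set of $\Nb_2(u)$ is also known, and it contains both $Z$ and $\Gamma(v)\supseteq W$. Apply Lemma~\ref{lem:degrees} with $H=\Nb_2(u)$, $P=\Gamma(v)$ and $M=M_{x,y}$. It shows that $M_{u,v}=M_{x,y}$ with conditional probability $O(n^{-ck/2})=o(n^{-4})$.
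\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2no}]
An extra edge of $\Nb_2(v)$, together with the paths in $T_v$ from its ends to $v$, forms a subgraph of $G$ that contains $v$ and has $j$ vertices and $j$ edges, for some $j\le5$. Given $v$, the subgraph determines the extra edge, which is its only edge outside $T_v$. So $s_2(G)$ is at most five times the number of subgraphs with $j$ vertices and $j$ edges, summed over $j\le 5$. Therefore
\[
\mathbb E[s_2(G)]=O\Big(\sum_{j\le5}n^jp^j\Big)=O(d^5).
\]
Since $\alpha>\frac34$, we have $d^4=n^{4-4\alpha}=o(n/\log n)$, and Lemma~\ref{lem:count} applies.
\end{proof}

\section{Conclusion and Open Problems}
We have derived the four theorems of \cite{GM} from two elementary lemmas. By \cite{HT,Chen}, the exponents $\frac12$ and $\frac34$ given by the Counting Lemma are optimal. The Degree Lemma stops at $\frac13$ and $\frac23$, where the degrees in our fingerprints cease to grow with $n$. This suggests two questions.
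\begin{enumerate}
\item Is there a comparably short proof of reconstructability for all $\alpha<\frac12$ at radius $1$, or for all $\alpha<\frac34$ at radius $2$?
\item Can reconstruction be carried out in polynomial time throughout those ranges?
\end{enumerate}

\end{document}
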